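\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\fit}[1]{{\bf F}(#1)}
\newcommand{\aut}[1]{{\rm Aut}(#1)}
\newcommand{\out}[1]{{\rm Out}(#1)}
\newcommand{\V}[1]{{\rm V}(#1)}
\newcommand{\Gv}[1]{\Gamma_{\rm v}(#1)}

\begin{document}

\title[Vanishing class sizes and $\{p,q\}$-solvability]{On Vanishing Class Sizes and $\{p,q\}$-Solvability:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjugacy class of a finite group is \emph{vanishing} when some irreducible character takes the value zero on it. Bianchi, Brough, Camina and Pacifici proved that a finite group with a nonabelian minimal normal subgroup is $\{p,q\}$-solvable whenever each of the distinct primes $p$ and $q$ divides some class size, while $pq$ divides no vanishing class size. We give a short, direct proof of this theorem. In particular, the analysis of modules without regular orbits is replaced by counting the elements of one coset.
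\end{abstract}

\maketitle

\section{Introduction}

The way in which primes combine in the conjugacy class sizes of a finite group $G$ says much about its normal structure. Assume that two distinct primes $p$ and $q$ each divide some class size of $G$, and that their product divides none. N.~It\^o showed that $G$ then has a normal $p$-complement or a normal $q$-complement \cite[Proposition~5.1]{ito}, and C.~Casolo and S.~Dolfi showed that $G$ is $\{p,q\}$-solvable \cite[Theorem~B(i)]{CD}.

One may ask how much of this survives when only some of the classes are inspected. An element of $G$, or its class, is called \emph{vanishing} if it is a zero of some irreducible complex character of $G$. S.~Dolfi, E.~Pacifici and L.~Sanus \cite{DPS} studied the groups in which a given prime divides no vanishing class size; for later work we refer to the survey \cite{survey}.

It is convenient to use the language of graphs. Let $\V G$ be the set of primes dividing some class size of $G$. The graph $\Gamma(G)$ has vertex set $\V G$, two distinct primes being adjacent when their product divides a class size. Restricting to vanishing classes, for vertices as well as edges, gives the graph $\Gv G$. Our purpose is to give a simpler proof of the main theorem of M.~Bianchi, J.~Brough, R.~Camina and E.~Pacifici in \cite{BBCP}.

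\begin{thmA}
Let $p$ and $q$ be distinct primes in $\V G$, where $G$ is a finite group with a nonabelian minimal normal subgroup. If $pq$ divides no vanishing class size of $G$, then $G$ is $\{p,q\}$-solvable.
\end{thmA}

The other theorem of \cite{BBCP} comes out along the way, although we do not need it.

\begin{thmB}
If $G$ is a finite group with $\fit G=1$, then $\Gv G$ is the complete graph on the set of all prime divisors of $|G|$.
\end{thmB}

In \cite{BBCP}, each of these theorems is proved by analysing a minimal counterexample. The hardest part of the proof of Theorem~A concerns coprime modules, without regular orbits, for a direct power of a simple group. It involves field extensions, tensor decompositions, Goodwin's classification \cite{goodwin} and the Murnaghan--Nakayama formula. The main theorem of \cite{DPS} is needed as well.

The proof below uses none of these, and no induction. A single construction (Proposition~\ref{element}) reduces Theorem~A to the case of an abelian normal Sylow $q$-subgroup $Q$. In that case we ask only for \emph{one} coset of $\cent GQ$ made of vanishing elements. It exists because a group is not covered by the conjugates of a proper subgroup, and counting its elements shows that $\cent GQ$ has a normal $p$-complement.

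The classification of finite simple groups enters through the three statements of Section~2. The first two are also quoted in \cite{BBCP}, and the third is a standard fact on outer automorphisms. In particular, like \cite{BBCP}, we take the theorem of Casolo and Dolfi on ordinary class sizes as known. Any proof has to quote or reprove it, at least for $p,q\geq 5$: it is recovered for a group $H$ by applying Theorem~A to ${\rm SL}_2(2^f)\times H$, with $f$ a prime larger than $p$ and $q$.

Several ideas are borrowed. Encoding a partition of the simple factors in the orders of the coordinates of an element, and then multiplying by an element of the centralizer, is the method of \cite[Section~3]{BBCP}, which builds on \cite{CD}. Lemma~\ref{partition} is a weaker form of \cite[Lemma~8]{CD}, for which Sylow's theorem suffices. Producing zeros by induction from an inertia subgroup is a familiar device (see \cite{INW} and the proof of \cite[Corollary~4.4]{BBCP}), and Lemma~\ref{count} adapts to a coset the classical counting proof of It\^o's theorem.

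All groups considered from now on are finite.

\section{Preliminaries}

We list here the known results on which the proof depends. As usual, $\pi(G)$ is the set of primes dividing $|G|$.

\begin{theorem}[{\cite[Theorem~B(i) and Theorem~9]{CD}}]\label{CD}
If $p$ and $q$ are distinct nonadjacent vertices of $\Gamma(G)$, then
\begin{enumerate}[\upshape (a)]
\item $G$ is $\{p,q\}$-solvable;
\item $\fit G\neq 1$.
\end{enumerate}
\end{theorem}

For a prime $r$, a character $\theta\in\irr S$ has \emph{$r$-defect zero} if $r\nmid |S|/\theta(1)$. Such a character is zero on all elements of order divisible by $r$ \cite[Theorem~8.17]{isaacs}.

\begin{theorem}[{\cite[Corollary~2]{GO} and \cite[Lemma~2.2]{DPS}}]\label{defect}
Let $S$ be a nonabelian simple group which, for some prime $r$, has no irreducible character of $r$-defect zero. Then
\begin{enumerate}[\upshape (a)]
\item $S$ is alternating or sporadic, and so $\pi(\aut S)=\pi(S)$;
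\item there are $s\in S$ and an $\aut S$-invariant $\theta\in\irr S$ such that $\theta(s)=0$ and every prime in $\pi(S)$ divides $|s^S|$.
\end{enumerate}
\end{theorem}

The next fact is well known; we recall how it is read off from the structure of $\out S$.

\begin{lemma}\label{out}
If $S$ is a nonabelian simple group and the prime $t$ does not divide $|S|$, then $\out S$ has a central Sylow $t$-subgroup.
\end{lemma}

\begin{proof}
We may assume that $t$ divides $|\out S|$; as $t$ is odd, $S$ is then of Lie type. By \cite[Theorem~2.5.12]{GLS}, $\out S=O\rtimes E$, where the field automorphisms form a cyclic central subgroup $\Phi$ of $E$ of index dividing $6$. Moreover, either $|O|\leq 4$, or $S$ is of type ${\rm PSL}_n$ or ${\rm PSU}_n$ and $|O|$ divides $n$. If $t=3$, then $S$ is a Suzuki group and $\out S=\Phi$. If $t\geq 5$, then $t>|O|$, because ${\rm PSL}_n$ and ${\rm PSU}_n$ contain ${\rm Alt}(n)$. So the Sylow $t$-subgroup of $\Phi$ is a Sylow subgroup of $\out S$, and it acts trivially on $O$.
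\end{proof}

Some textbook facts will be used without comment. For $N\trianglelefteq G$, the size $|x^G|$ is a multiple of $|(xN)^{G/N}|$, and also of $|x^N|$ when $x\in N$. If $xN$ is vanishing in $G/N$, then $x$ is vanishing in $G$. A prime $p$ lies outside $\V G$ exactly when a Sylow $p$-subgroup of $G$ is central. By Burnside's $p^aq^b$-theorem, the order of a nonabelian simple group has at least three prime divisors, so its elements have at least four different orders.

\section{Theorem B}

Our goal in this section is to construct a suitable vanishing element inside a nonabelian minimal normal subgroup. The first lemma deals with the action on the simple factors. By the \emph{stabilizer} of a partition we mean the subgroup leaving each part invariant.

\begin{lemma}\label{partition}
Let $H$ be a transitive permutation group on $\Omega$, and let $\pi\subseteq\pi(H)$ with $|\pi|\leq 2$. Then $\Omega$ has a partition into at most four parts whose stabilizer has index divisible by every prime in $\pi$.
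\end{lemma}

\begin{proof}
Sylow's theorem, applied in the setwise stabilizer of a subset $X$ of $\Omega$, gives the following for any prime $t$.
\begin{itemize}
\item[$(*)$] If some Sylow $t$-subgroup of $H$ stabilizes $X$ and fixes no point of $X$, then no Sylow $t$-subgroup of $H$ stabilizes both $X$ and a point of $X$.
\end{itemize}
We may assume $\pi=\{p,q\}$, possibly with $p=q$. Let $\Delta$ and $\Lambda$ be the sets of points moved by a Sylow $p$-subgroup and by a Sylow $q$-subgroup of $H$, respectively. By transitivity, we can choose these subgroups so that $\Sigma=\Delta\cap\Lambda$ contains a point $a$.

Let $L$ be the subgroup stabilizing both $\Delta$ and $\Lambda$. If $p$ and $q$ divide $|H:L|$, take the partition cut out by these two sets. Otherwise, by symmetry, we may assume that $L$ contains a Sylow $q$-subgroup of $H$. This subgroup stabilizes $\Sigma$ and, by $(*)$ for $X=\Lambda$, it fixes no point of $\Sigma$. Now take the nonempty sets among
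\[
\{a\},\qquad \Sigma\setminus\{a\},\qquad \Delta\setminus\Sigma,\qquad \Omega\setminus\Delta .
\]
The stabilizer of this partition fixes $a$ and stabilizes $\Delta$ and $\Sigma$. By $(*)$ for $X=\Delta$ and for $X=\Sigma$, it contains no Sylow $p$-subgroup and no Sylow $q$-subgroup of $H$.
\end{proof}

The second lemma deals with a single factor.

\begin{lemma}\label{simple}
Let $A$ be an almost simple group with socle $S$, and let $\pi\subseteq\pi(A)$ with $|\pi|\leq 2$. Then there are $s\in S$ and $\theta\in\irr S$ such that every prime in $\pi$ divides $|s^A|$, and $\theta^\alpha(s)=0$ for all $\alpha\in\aut S$.
\end{lemma}

\begin{proof}
By Theorem~\ref{defect}, we may assume that $S$ has an irreducible character of $r$-defect zero for every prime $r$. Enlarging $\pi$, we may also assume that it consists of two primes $p\neq q$.

By Lemma~\ref{out}, $A$ has a normal subgroup $B\geq S$ such that $|B:S|$ is the product of the primes in $\pi\setminus\pi(S)$. Since $\fit B=1$ and $pq$ divides $|B|$, both primes lie in $\V B$, and Theorem~\ref{CD}(b) gives $s\in B$ such that $pq$ divides $|s^B|$, hence $|s^A|$. If a prime $t$ divides $|B:S|$, then $t$ divides $|s^B|$ and $t^2\nmid |B|$, so $t\nmid o(s)$. Therefore $s\in S$. As $s\neq 1$, we can take $\theta$ of $r$-defect zero for a prime divisor $r$ of $o(s)$; every $\theta^\alpha$ then has $r$-defect zero too.
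\end{proof}

We now put the two lemmas together.

\begin{proposition}\label{element}
Let $M$ be a nonabelian minimal normal subgroup of $G$, let $C=\cent GM$, and let $\pi\subseteq\pi(G/C)$ with $|\pi|\leq 2$. Then there is $m\in M$ such that, for every $c\in C$, the element $mc$ is vanishing in $G$, and $|(mc)^G|$ is divisible by $|c^C|$ and by every prime in $\pi$.
\end{proposition}

\begin{proof}
Write $M=S_1\times\cdots\times S_n$ with the $S_i$ simple, and let $N$ be the kernel of the transitive action of $G$ on $\Omega=\{S_1,\dots,S_n\}$. The group $A=N/\cent N{S_1}$ is almost simple, and we identify its socle with $S_1$. Since $N/C$ embeds in the direct product of the groups $N/\cent N{S_i}\cong A$, we have $\pi\subseteq\pi(A)\cup\pi(G/N)$.

Take $s\in S_1$ and $\theta\in\irr{S_1}$ as in Lemma~\ref{simple} for $\pi\cap\pi(A)$, and a partition of $\Omega$ as in Lemma~\ref{partition} for $\pi\cap\pi(G/N)$. As four element orders are available, we can choose $m_i\in S_i$, with $m_1=s$, so that $o(m_i)=o(m_j)$ exactly when $S_i$ and $S_j$ lie in the same part. Set $m=m_1\cdots m_n$.

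The group $\cent Gm$ permutes the coordinates of $m$, so it stabilizes the partition. Also, the image of $m$ in $A$ is $s$, so $|s^A|$ divides $|m^N|$. Hence every prime in $\pi$ divides $|m^G|$. For $c\in C$ we have $\cent G{mc}=\cent Gm\cap\cent Gc$, because $M$ and $C$ are normal and intersect trivially. This proves the divisibility claims.

Finally, choose $g_i\in G$ with $S_1^{g_i}=S_i$, and let
\[
\psi=\theta^{g_1}\times\cdots\times\theta^{g_n}\times 1_C\in\irr{M\times C}.
\]
For each $g\in G$, the factor of $\psi^g$ on $S_1$ is an $\aut{S_1}$-conjugate of $\theta$, so $\psi^g(mc)=0$. By Clifford's theorem, any irreducible character of $G$ lying over $\psi$ vanishes at $mc$.
\end{proof}

\begin{corollary}\label{reduction}
Let $M$ be a nonabelian minimal normal subgroup of $G$, and let $C=\cent GM$. If $p\neq q$ are primes and $pq$ divides no vanishing class size of $G$, then one of the following holds.
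\begin{enumerate}[\upshape (a)]
\item For one of the primes $p$ and $q$, a Sylow subgroup of $G$ is abelian and normal.
\item $G/C$ is a $\{p,q\}'$-group, and $p$, $q$ are nonadjacent vertices of $\Gamma(C)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If one of the two primes lies outside $\pi(G/C)\cup\V C$, then the corresponding Sylow subgroup of $C$ is central in $C$ and is a Sylow subgroup of $G$. It is characteristic in $C$, so (a) holds.

Otherwise, apply Proposition~\ref{element} with $\pi=\{p,q\}\cap\pi(G/C)$. If $\pi$ is nonempty, then at most one of $p$, $q$ is missing from $\pi$, and a missing prime lies in $\V C$. So $pq$ divides $|(mc)^G|$ for some $c\in C$, contrary to the hypothesis. Thus $\pi$ is empty and $p,q\in\V C$. These vertices are nonadjacent, as each class size of $C$ divides a vanishing class size of $G$.
\end{proof}

Theorem~B is now immediate.

\begin{thmB}
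If $\fit G=1$, then $\Gv G$ is the complete graph on $\pi(G)$.
\end{thmB}

\begin{proof}
We may assume $G\neq1$. Then $G$ has a nonabelian minimal normal subgroup and $|\pi(G)|\geq 3$, so it suffices to show that the product of any two distinct primes in $\pi(G)$ divides a vanishing class size. If this fails, Corollary~\ref{reduction} applies. In case (a), $G$ has a nontrivial abelian normal subgroup; in case (b), $\fit C\neq 1$ by Theorem~\ref{CD}(b). Both contradict $\fit G=1$.
\end{proof}

\section{Theorem A}

It remains to treat case (a) of Corollary~\ref{reduction}. We need two elementary lemmas on cosets.

\begin{lemma}\label{coset}
Let $Q$ be a noncentral abelian normal subgroup of $G$, and let $D=\cent GQ$. Then some coset $xD\neq D$ consists of vanishing elements of $G$.
\end{lemma}

\begin{proof}
The linear characters of $Q$ separate its elements, so the inertia subgroup $T$ of some $\lambda\in\irr Q$ is proper in $G$. Choose $x\in G$ lying in no conjugate of $T$. Every conjugate of $T$ contains $D$, hence is disjoint from $xD$; in particular $xD\neq D$. By the Clifford correspondence, an irreducible character of $G$ lying over $\lambda$ is induced from $T$, and so it is zero on $xD$.
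\end{proof}

\begin{lemma}\label{count}
Let $D\trianglelefteq G$, let $x\in G$, and let $p$ be a prime. If $p\nmid |y^G|$ for all $y\in xD$, then $D$ has a normal $p$-complement.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $D$. Each $y\in xD$ centralizes a Sylow $p$-subgroup of $G$, hence one of $D$. So $xD$ is covered by the sets $xD\cap\cent G{R}$, where $R$ runs over the $|D:\norm DP|$ Sylow $p$-subgroups of $D$. Each of these sets is empty or a coset of $\cent DR$, and therefore
\[
|D|=|xD|\leq |D:\norm DP|\cdot|\cent DP| .
\]
Thus $\norm DP=\cent DP$, and Burnside's normal complement theorem applies.
\end{proof}

The next statement requires no assumption on minimal normal subgroups.

\begin{proposition}\label{normal}
Let $p\neq q$ be primes such that $pq$ divides no vanishing class size of $G$. If a Sylow $q$-subgroup $Q$ of $G$ is abelian, normal and noncentral, then $G$ is $\{p,q\}$-solvable.
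\end{proposition}

\begin{proof}
Only $p$-solvability is in question. Set $D=\cent GQ$. As $Q$ is the only Sylow $q$-subgroup of $G$, the prime $q$ divides $|y^G|$ for every $y\in G\setminus D$. Hence
\begin{equation}\label{outside}
p\nmid |y^G|\quad\text{for every vanishing element } y\in G\setminus D .
\end{equation}
By Lemmas~\ref{coset} and~\ref{count}, $D$ has a normal $p$-complement.

Suppose that $G/D$ is not $p$-solvable. Then $G$ has a nonabelian chief factor $K/L$ of order divisible by $p$, with $D\leq L$. Since $K/L$ meets its centralizer in $G/L$ trivially, Proposition~\ref{element} applies to $G/L$ with $\pi=\{p\}$. It gives a vanishing element $yL$ of $G/L$ whose class size is divisible by $p$. Then $y$ is vanishing in $G$, $p$ divides $|y^G|$ and $y\notin L$, which contradicts \eqref{outside}. So both $D$ and $G/D$ are $p$-solvable.
\end{proof}

We can now conclude.

\begin{thmA}
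Let $p$ and $q$ be distinct primes in $\V G$, where $G$ is a group with a nonabelian minimal normal subgroup. If $pq$ divides no vanishing class size of $G$, then $G$ is $\{p,q\}$-solvable.
\end{thmA}

\begin{proof}
Apply Corollary~\ref{reduction}. In case (a), the abelian normal Sylow subgroup is noncentral because $p,q\in\V G$, and Proposition~\ref{normal} gives the result, after interchanging $p$ and $q$ if necessary. In case (b), $C$ is $\{p,q\}$-solvable by Theorem~\ref{CD}(a), and $G/C$ is a $\{p,q\}'$-group.
\end{proof}

The same lemmas recover the Proposition of \cite{BBCP}, namely that $\Gamma(G)$ and $\Gv G$ have the same vertices when $G$ has a nonabelian minimal normal subgroup $M$. Indeed, let $p\in\V G$ and $C=\cent GM$. If $p\in\pi(G/C)\cup\V C$, then Proposition~\ref{element} provides a vanishing class of size divisible by $p$. If not, then $G$ has a noncentral abelian normal Sylow $p$-subgroup, and Lemma~\ref{coset} provides one.

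\end{document}
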